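\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\dm}{dom}
\DeclareMathOperator{\im}{img}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\csor}{\mathbin{\widehat{\otimes}}}
\newcommand{\tensor}{\otimes}
\newcommand{\harm}{\mathcal{H}_*}
\newcommand{\test}{\mathcal{D}_*}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Closed range on product domains]
{Closed range of $\dbar$ on product domains: a proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chakrabarti and Shaw that the
closed range property of $\dbar$ in $L^2$ passes to products, together
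with the K\"unneth formula. The proof integrates a form against test forms
on one factor and works on the other. It uses neither approximation in the
graph norm nor spectral theory, and it applies to arbitrary hermitian
manifolds.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the $\dbar$-equation for square integrable
forms on a product of complex manifolds. On a polydisc, the classical proof
of the Dolbeault--Grothendieck lemma solves the equation one variable at a
time. We show that the same procedure can be carried out directly on $L^2$
forms, and obtain a short proof of the following result.

\begin{thm}\label{thm-main}
Let $\Omega_1,\dots,\Omega_N$ be hermitian manifolds, and give
$\Omega=\Omega_1\times\dots\times\Omega_N$ the product metric. If the $L^2$
$\dbar$-operator has closed range in every degree on each $\Omega_j$, then
it has closed range in every degree on $\Omega$, and
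\[
H^*_{L^2}(\Omega)=H^*_{L^2}(\Omega_1)\csor\dots\csor H^*_{L^2}(\Omega_N)
\]
as bigraded Hilbert spaces, where $\csor$ is the Hilbert tensor product.
\end{thm}

Our proof allows each $\Omega_j$ to carry a continuous weight $\phi_j$, in
which case $\Omega$ carries the weight $\phi_1+\dots+\phi_N$. For relatively
compact domains with Lipschitz boundary, Theorem~\ref{thm-main} is the main
theorem of Chakrabarti and Shaw \cite[Theorem~1.1]{chsh}. Chakrabarti
\cite[Theorem~1.2]{chak} later removed the restrictions on the factors, so
only the proof given here is new. The de Rham analog goes back to Cheeger
\cite{chee} and Zucker \cite{zuck}.

The difficulty in the theorem is that $\dbar f$ may be square integrable on
a product although its parts along the two factors are not. For example,
$f=\dbar\abs{z}^{-1/2}$ is a $\dbar$-closed $L^2$ form on the bidisc, but the
two terms that cancel in $\dbar f$ have coefficients
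$\pm\frac{5}{16}z_1z_2\abs{z}^{-9/2}$, which are not in $L^2$. One therefore
cannot simply apply the $L^2$ theory of a factor to each term.

There are two established ways around this. The first is to prove a homotopy
formula on a smaller class of forms and pass to the limit in the graph norm.
Zucker takes the required density as a hypothesis (see
\cite[Theorem~2.29]{zuck} and \cite[Proposition~2.3.10]{zuck2}). In
\cite{chsh} it is derived from Friedrichs' lemma, which is where the
Lipschitz boundary enters, and closed range is then deduced from a criterion
of Kodaira. In the abstract theory of Hilbert complexes \cite{gv,brun}, the
differential of a tensor product is a closure by definition, and one has to
identify this closure with the distributional $\dbar$. The second way is
spectral \cite{chak,berg}. It combines the self-adjointness of the complex
Laplacian, the essential self-adjointness of
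$\Box_1\tensor I+I\tensor\Box_2$, and the spectral theorem for unbounded
operators.

We need none of these results. Integrating a form $u$ on $X\times Y$ against
a test form $\beta$ on $Y$ gives a form $u_\beta$ on $X$, which we call a
{\em slice} of $u$. All derivatives along $Y$ can be moved onto $\beta$.
Hence, if $u$ is in the domain of $\dbar$ on $X\times Y$, then every slice is
in the domain of $\dbar$ on $X$, and the homotopy formula of $X$ applies to
it as it stands. Beyond elementary Hilbert space theory, the argument uses
only the closed graph theorem, Fubini's theorem, and mollification of
distributions in a coordinate chart.

The idea of letting the homotopy operator of one factor act on the product is
taken from Zucker \cite{zuck,zuck2} and from \cite{chsh}. Related formulas on
products of Lipschitz domains are studied by Yao and Zhang \cite{yz},
following Nijenhuis and Woolf \cite{nw}. Testing in one variable at a time is
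a standard device of Schwartz's theory of distributions (see
\cite[\S5.1]{horm}). Our contribution is the observation that this device
makes the density step unnecessary.

Unlike the spectral method, the proof also produces the explicit solution
operator on which the regularity results of \cite{chsh} rest:

\begin{cor}\label{cor-sol}
Under the hypotheses of Theorem~\ref{thm-main}, let $K_j$ be the canonical
solution operator of $\Omega_j$. The operator $S$ defined in \eqref{eq-S}
below satisfies $\dbar Sf=f$ for every $\dbar$-closed $f$ orthogonal to the
harmonic forms, and $\norm{S}\leq\max_j\norm{K_j}$. On $\dbar$-closed
$(p,1)$-forms, $S$ agrees with the canonical solution operator of $\Omega$.
\end{cor}

The paper is arranged as follows. In \S\ref{sec-one} we fix notation and
prove the homotopy formula on a single manifold. In \S\ref{sec-slices} we
express the $\dbar$-equation on a product in terms of slices.
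Theorem~\ref{thm-main} and Corollary~\ref{cor-sol} are proved in
\S\ref{sec-product}.

\section{The $L^2$ $\dbar$-complex of a hermitian manifold}\label{sec-one}

\subsection{Notation}
Let $X$ be a hermitian manifold with a continuous real weight $\phi$. We
write $L^2_*(X)$ for the orthogonal sum of the spaces of $(p,q)$-forms with
$\norm{f}^2=\int_X\abs{f}^2e^{-\phi}\,dV<\infty$, and $\test(X)$ for the
space of {\em test forms}, the smooth forms with compact support. The
operator $\sigma$ multiplies $(p,q)$-forms by $(-1)^{p+q}$.

For $\alpha\in\test(X)$, let $\pair{f}{\alpha}$ be the integral of the
pointwise inner product of $f$ and $\alpha$, taken {\em without} the weight.
This pairing extends to currents $f$, and $f\mapsto\pair{f}{\alpha}$ is a
bounded linear functional on $L^2_*(X)$. Let $\vartheta$ be the formal
adjoint of $\dbar$ for this pairing. We always take $\dbar f$ in the sense of
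distributions:
\[
\pair{\dbar f}{\alpha}=\pair{f}{\vartheta\alpha},\qquad\alpha\in\test(X).
\]
The $L^2$ $\dbar$-operator has domain
$\dm(\dbar)=\{f\in L^2_*(X)\colon\dbar f\in L^2_*(X)\}$. It is a closed
operator of bidegree $(0,1)$, and $\im(\dbar)\subset\ker(\dbar)$. As there
are finitely many bidegrees, its range is closed exactly when it is closed in
each degree. The $L^2$ cohomology and the space of harmonic forms are
\[
H^*_{L^2}(X)=\ker(\dbar)/\im(\dbar),\qquad
\harm(X)=\ker(\dbar)\cap\im(\dbar)^\perp.
\]
We denote by $P$ the orthogonal projection onto $\harm(X)$.

\subsection{The canonical solution operator}
Suppose that $\im(\dbar)$ is closed. Then we have an orthogonal decomposition
into bigraded subspaces
\begin{equation}\label{eq-hodge}
L^2_*(X)=\harm(X)\oplus\im(\dbar)\oplus\ker(\dbar)^\perp,
\end{equation}
and $f\mapsto[f]$ identifies $\harm(X)$ isometrically with $H^*_{L^2}(X)$.
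The map $\dbar$ is a bijection from $\dm(\dbar)\cap\ker(\dbar)^\perp$ onto
$\im(\dbar)$, and its inverse is bounded by the closed graph theorem.
Extending the inverse by zero on $\im(\dbar)^\perp$ gives the {\em canonical
solution operator} $K$. It takes values in $\dm(\dbar)$ and has bidegree
$(0,-1)$, so that $K\sigma=-\sigma K$.

\begin{lem}\label{lem-one}
If $\dbar$ has closed range on $X$, then $f=Pf+\dbar Kf+K\dbar f$ for all
$f\in\dm(\dbar)$.
\end{lem}

\begin{proof}
By definition, the first two components of $f$ in \eqref{eq-hodge} are $Pf$
and $\dbar Kf$. The third component $w$ lies in $\ker(\dbar)^\perp$ and
satisfies $\dbar w=\dbar f$, so $w=K\dbar f$.
\end{proof}

\section{Slices of forms on a product}\label{sec-slices}

\subsection{Tensor products and slices}
Let $X$ and $Y$ be hermitian manifolds with weights, and give $X\times Y$ the
product metric and the sum of the weights. For forms $a$ on $X$ and $b$ on
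$Y$, put $a\tensor b=\pi_X^*a\wedge\pi_Y^*b$, where $\pi_X$ and $\pi_Y$ are
the projections. By Fubini's theorem this gives the usual identification
\[
L^2_*(X\times Y)=L^2_*(X)\csor L^2_*(Y).
\]
Recall that for {\em bounded} linear maps $T_1,T_2$ of Hilbert spaces, the
rule $a\tensor b\mapsto T_1a\tensor T_2b$ defines a bounded map
$T_1\csor T_2$ of norm $\norm{T_1}\norm{T_2}$ (see \cite[\S2.6]{kr}).

In particular, each $\beta\in\test(Y)$ gives a bounded linear map
\[
L^2_*(X\times Y)\to L^2_*(X),\quad u\mapsto u_\beta,
\qquad\text{with}\quad(a\tensor b)_\beta=\pair{b}{\beta}\,a.
\]
We call $u_\beta$ the {\em slice} of $u$ by $\beta$. If $\alpha\in\test(X)$
and $T$ is a bounded operator on $L^2_*(X)$, then
\begin{equation}\label{eq-slice}
\pair{u}{\alpha\tensor\beta}=\pair{u_\beta}{\alpha},\qquad
\bigl((T\csor I)u\bigr)_\beta=T(u_\beta).
\end{equation}
Indeed, both identities are clear for $u=a\tensor b$, and all the terms are
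linear and continuous in $u$.

\subsection{The $\dbar$-equation in terms of slices}
On test forms we have the Leibniz rule
$\dbar(a\tensor b)=\dbar a\tensor b+\sigma a\tensor\dbar b$. Taking formal
adjoints gives
\begin{equation}\label{eq-leibniz}
\vartheta(\alpha\tensor\beta)
=\vartheta\alpha\tensor\beta+\sigma\alpha\tensor\vartheta\beta,
\qquad\alpha\in\test(X),\ \beta\in\test(Y).
\end{equation}

\begin{lem}\label{lem-slice}
Let $u,g\in L^2_*(X\times Y)$. Then $\dbar u=g$ on $X\times Y$ if and only if
\begin{equation}\label{eq-criterion}
\dbar(u_\beta)=g_\beta-\sigma u_{\vartheta\beta}\quad\text{on $X$, for every
$\beta\in\test(Y)$.}
\end{equation}
In particular, if $u\in\dm(\dbar)$, then every slice of $u$ is in the domain
of $\dbar$ on $X$.
\end{lem}

\begin{proof}
Consider the current $R=\dbar u-g$. By \eqref{eq-leibniz} and
\eqref{eq-slice},
\begin{align*}
\pair{R}{\alpha\tensor\beta}
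&=\pair{u_\beta}{\vartheta\alpha}+\pair{u_{\vartheta\beta}}{\sigma\alpha}
-\pair{g_\beta}{\alpha}\\
&=\pair{\dbar(u_\beta)+\sigma u_{\vartheta\beta}-g_\beta}{\alpha}.
\end{align*}
Thus \eqref{eq-criterion} says exactly that $R$ annihilates all the test
forms $\alpha\tensor\beta$. This happens only if $R=0$. To see this, work in
a product of coordinate charts, and let $e,e'$ be members of smooth frames
for the forms on the two charts. The distribution
$\psi\mapsto\pair{R}{\overline{\psi}\,e\tensor e'}$ kills all products
$\psi_1(x)\psi_2(y)$ of test functions. Its convolutions with mollifiers of
this product form therefore vanish, and so does the distribution itself.

The last assertion holds because the right side of \eqref{eq-criterion} is in
$L^2_*(X)$.
\end{proof}

As a special case, if $a$ and $b$ are $\dbar$-closed $L^2$ forms, then so is
$u=a\tensor b$. Indeed, $u_\beta=\pair{b}{\beta}a$ is $\dbar$-closed and
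$u_{\vartheta\beta}=\pair{b}{\vartheta\beta}a=0$, so \eqref{eq-criterion}
holds with $g=0$.

\section{Solving $\dbar$ one factor at a time}\label{sec-product}

\subsection{The homotopy formula in one factor}
The next lemma makes no assumption on $Y$.

\begin{lem}\label{lem-homotopy}
Suppose that $\dbar$ has closed range on $X$, with canonical solution
operator $K$ and harmonic projection $P$. Then $\KK=K\csor I$ and
$\PP=P\csor I$ preserve the domain of $\dbar$ on $X\times Y$, and for $u$ in
this domain,
\begin{equation}\label{eq-homotopy}
u=\PP u+\dbar\KK u+\KK\dbar u,\qquad\dbar\PP u=\PP\dbar u.
\end{equation}
\end{lem}

\begin{proof}
Let $g=\dbar u$ and $\beta\in\test(Y)$. By Lemma~\ref{lem-slice}, we may
apply Lemma~\ref{lem-one} to $u_\beta$. Using \eqref{eq-slice},
\eqref{eq-criterion} and $K\sigma=-\sigma K$, we find
\begin{align*}
\dbar\bigl((\KK u)_\beta\bigr)=\dbar Ku_\beta
&=u_\beta-Pu_\beta-K(g_\beta-\sigma u_{\vartheta\beta})\\
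&=(u-\PP u-\KK g)_\beta-\sigma(\KK u)_{\vartheta\beta}.
\end{align*}
By Lemma~\ref{lem-slice} again, this means that $\dbar\KK u=u-\PP u-\KK g$.
Hence $\KK$ preserves $\dm(\dbar)$, and the first identity holds.

It follows that $\PP u=u-\dbar\KK u-\KK g$ is in $\dm(\dbar)$, with
$\dbar\PP u=g-\dbar\KK g$. The first identity, applied to the $\dbar$-closed
form $g$, shows that this equals $\PP g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Let $K_j$ and $P_j$ be the canonical solution operator and the harmonic
projection of $\Omega_j$. Apply Lemma~\ref{lem-homotopy} with $X=\Omega_j$
and $Y$ the product of the other factors, and call the resulting operators
$\KK_j$ and $\PP_j$. Since $P_j$ preserves degrees, reordering the factors of
a wedge product introduces no sign in $\PP_j$, which simply applies $P_j$ to
the $j$-th factor of $f_1\tensor\dots\tensor f_N$. Therefore
$\Pi=\PP_N\cdots\PP_1$ is the orthogonal projection onto
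\[
\mathcal{E}=\harm(\Omega_1)\csor\dots\csor\harm(\Omega_N).
\]
Products of $\dbar$-closed forms are $\dbar$-closed, and $\ker(\dbar)$ is a
closed subspace, so $\mathcal{E}\subset\ker(\dbar)$. Since each $\PP_j$
commutes with $\dbar$, we get
\begin{equation}\label{eq-exact}
\Pi\dbar u=\dbar\Pi u=0\qquad\text{for }u\in\dm(\dbar).
\end{equation}

Now let $f\in\ker(\dbar)$. By \eqref{eq-homotopy}, the form
$v=\PP_{j-1}\cdots\PP_1f$ is $\dbar$-closed and satisfies
$v-\PP_jv=\dbar\KK_jv$. (For $j=1$ we take $v=f$.) Summing over $j$ gives
\begin{equation}\label{eq-S}
f-\Pi f=\dbar Sf,\qquad\text{where}\quad
S=\sum_{j=1}^N\KK_j\PP_{j-1}\cdots\PP_1.
\end{equation}
Together, \eqref{eq-exact} and \eqref{eq-S} show that
\[
\im(\dbar)=\ker(\dbar)\cap\ker(\Pi),
\]
which is a closed subspace. As $\mathcal{E}\subset\ker(\dbar)$ and
$\ker(\Pi)=\mathcal{E}^\perp$, the orthogonal complement of $\im(\dbar)$ in
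$\ker(\dbar)$ is $\mathcal{E}$. In other words,
\[
\harm(\Omega)=\harm(\Omega_1)\csor\dots\csor\harm(\Omega_N).
\]
The range of $\dbar$ is closed on $\Omega$ and on each $\Omega_j$, so each of
these harmonic spaces is identified isometrically with the corresponding
cohomology. This is the K\"unneth formula. \qed

\subsection{Proof of Corollary~\ref{cor-sol}}
We have just seen that $\Pi$ is the harmonic projection of $\Omega$, so the
first assertion is \eqref{eq-S}.

Since $K_j$ has odd degree, restoring the original order of the factors gives
\[
\KK_j=\sigma\csor\dots\csor\sigma\csor K_j\csor I\csor\dots\csor I.
\]
(With this, \eqref{eq-S} becomes the formula of \cite[\S4]{chsh}.) Thus
$\KK_j$ commutes with $\PP_i$ for $i\neq j$, while
$\PP_j\KK_j=\KK_j\PP_j=0$ by the definition of $K_j$. The operators
$E_j=(I-\PP_j)\PP_{j-1}\cdots\PP_1$ are mutually orthogonal projections with
sum $I-\Pi$, and these relations show that $S=\sum_jE_j\KK_jE_j$. Hence
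$\norm{S}\leq\max_j\norm{K_j}$ and $\Pi S=0$.

Finally, let $f$ be a $\dbar$-closed $(p,1)$-form. The $(p,0)$-form $Sf$ is
orthogonal to $\harm(\Omega)$ because $\Pi S=0$, and to $\im(\dbar)$ because
of its bidegree. It is therefore orthogonal to $\ker(\dbar)$. By
\eqref{eq-S}, $\dbar Sf$ is the projection of $f$ onto $\im(\dbar)$. These
two properties characterize the value at $f$ of the canonical solution
operator. \qed

\end{document}
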